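# Dimension-free Wasserstein contraction and log-Sobolev inequalities for non-convex, non-reversible diffusions at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monmarché asked whether an elliptic diffusion whose drift is contractive outside a compact set contracts the $L^p$ Wasserstein distance, $p>1$, at every temperature. We prove that it does, for all finite $p$. The result extends, with constants independent of $N$, to $N$ such diffusions coupled by any force with a small Euclidean Lipschitz constant. No gradient structure, exchangeability or Dobrushin condition is needed. The main estimate is an exponential contraction of Fisher information. It also gives log-Sobolev inequalities uniform in time and in $N$, and a mixing window of constant width.

## 1. Introduction

### 1.1 Results

Let $n=Nd$, write $x=(x_1,\dots,x_N)\in(\mathbb R^d)^N$, and let $|\cdot|$ be the Euclidean norm. Consider
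$$dX^i_t=\big(b_i(X^i_t)+F_i(X_t)\big)\,dt+dB^i_t,\qquad i=1,\dots,N,\tag{1}$$
with $C^1$ coefficients and independent Brownian motions. For constants $K,m,R,\varepsilon>0$, assume:

**(A1)** $\langle b_i(z)-b_i(z'),z-z'\rangle$ is at most $K|z-z'|^2$ for all $z,z'\in\mathbb R^d$, and at most $-m|z-z'|^2$ when $|z-z'|\ge R$.

**(A2)** $|F(x)-F(y)|\le\varepsilon|x-y|$ for all $x,y\in\mathbb R^n$.

The constants $K,m,R$ are arbitrary. Any noise intensity reduces to (1) by a rescaling of space that changes only $R$.

Let $P_t$ be the semigroup of (1), and put $\mathcal I(f)=|\nabla f|^2/f$. We say that $\mu$ satisfies $\mathrm{LSI}(C)$ if $\operatorname{Ent}_\mu f\le C\int\mathcal I(f)\,d\mu$ for all $f\in C^1_b$ with $\inf f>0$.

**Theorem 1.** There are $\varepsilon_0,\lambda,\Lambda>0$, depending only on $(d,K,m,R)$, such that if $\varepsilon\le\varepsilon_0$, then for all $N$, all $t\ge0$ and all $f\in C_b^1(\mathbb R^n)$ with $\inf f>0$,
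$$\mathcal I(P_tf)\le\Lambda e^{-\lambda t}\,P_t\,\mathcal I(f).\tag{2}$$

**Theorem 2.** Under the same assumptions, the following hold. The constants depend only on $(d,K,m,R)$, and on $p$ where indicated.

**(a)** For $2\le p<\infty$ and probability measures $\mu,\nu$ with finite $p$-th moments,
$$\mathcal W_p(\mu P_t,\nu P_t)\le C_p\,e^{-\lambda t/p}\,\mathcal W_p(\mu,\nu).$$
For $1\le p<2$ the same holds with the factor $C_2e^{-\lambda t/2}$.

**(b)** There is a unique invariant probability measure $\mu_\infty$. It and all the laws $P_t(x,\cdot)$ satisfy $\mathrm{LSI}(\Lambda/2\lambda)$. If $\mu$ satisfies $\mathrm{LSI}(C_0)$, then $\mu P_t$ satisfies $\mathrm{LSI}(\Lambda/2\lambda+C_0\Lambda e^{-\lambda t})$.

**(c)** Let $t_x(\delta)=\inf\{t:\|P_t(x,\cdot)-\mu_\infty\|_{TV}\le\delta\}$. For all $x$ and all $\delta\in(0,1/2)$,
$$t_x(\delta)-t_x(1-\delta)\le C\log(1/\delta).$$
Hence, for fixed $(d,K,m,R)$, cutoff occurs along every sequence of systems and starting points whose mixing times diverge.

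For example, take an asymmetric soft spin glass or random recurrent network:
$$b_i(z)=\vartheta(z-z^3),\qquad F_i(x)=\gamma N^{-1/2}\sum_jG_{ij}\phi(x_j).$$
Here $\vartheta>0$ is arbitrary, $\phi\in C^1$ has $|\phi'|\le1$, and the $G_{ij}$ are independent standard Gaussians. With high probability $\|G\|\le3\sqrt N$, so both theorems apply when $|\gamma|\le\varepsilon_0/3$. Criteria based on the matrix $(|G_{ij}|)$ require $\gamma=O(N^{-1/2})$.

### 1.2 Previous results and what is new

*Contraction.* Eberle [E] proved $\mathcal W_1$ contraction under (A1) by reflection coupling. He treated weakly interacting systems in an $\ell^1$ metric by reflecting each component separately. Durmus, Eberle, Guillin and Zimmer [DEGZ] used this componentwise coupling to prove uniform propagation of chaos.

For $p>1$, reflection coupling gives the bound $Ce^{-ct}\max(|x-y|,|x-y|^{1/p})$ of Luo and Wang [LW], which is not a contraction. F.-Y. Wang [W] obtained contractions under stronger hypotheses of ultracontractivity type. Monmarché [M1] proved $\mathcal W_p$ contraction at sufficiently high temperature, with a dimension-free version for particle systems, and asked whether the temperature restriction is needed. His 2026 paper [M2] sharpens the criteria for synchronous coupling and shows that this coupling can fail to contract. It notes that $\mathcal W_2$ contraction at low temperature is unknown, and might fail, even for the drift $-\nabla U$ with $U$ strongly convex outside a compact set.

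The case $N=1$, $F=0$ of Theorem 2(a) answers this question positively for every finite $p$. The general case removes the temperature restriction uniformly in $N$.

*Log-Sobolev inequalities.* For Gibbs measures there are dimension-free criteria that use the explicit density [OR, Ma, BB, GLWZ]. I claim no novelty for the LSI of $\mu_\infty$ in that case. For non-gradient drifts, the invariant measure was treated in fixed dimension in [MW, HKR]. Time-uniform inequalities were proved in high-temperature or perturbative regimes in [MRW]. Huang, Kopfer, Monmarché and Ren [HKMR] proved an LSI uniform in $N$ for the invariant measure of kinetic systems with Lipschitz drift and weak interaction through the empirical measure.

Theorem 2(b) covers all the time-$t$ laws, superlinear drifts, and arbitrary interactions that are small in operator norm. To my knowledge, (2) is new under (A1) even for $N=1$.

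*Cutoff.* Salez [S] proved that diffusions with curvature bounded below by a positive constant have a bounded mixing window. Further criteria, based on local concentration or local Poincaré inequalities, appear in [PS1, PS2, P]. Theorem 2(c) allows the curvature to be negative, and large, in every coordinate.

*Limitations.* Some smallness of $\varepsilon$ is necessary, since mean-field double-well models have phase transitions. The constants given by the proof are far from optimal. Degenerate noise is not covered.

### 1.3 Method

The key idea of [E, DEGZ] is to reflect each particle separately. A force acting equally on both copies of a particle cancels in their difference, so the coupling rate does not depend on the environment. Summing the resulting distances requires an $\ell^1$ bound on the interaction, which (A2) does not provide. We instead use the coupling to estimate $\nabla P_tf$, in two ways.

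- For a particle on which $f$ depends weakly, we freeze the other noises. We then join two reflection-coupled paths by a curve of paths whose endpoint barely moves (Sections 3 and 4).
- For the remaining particles, componentwise reflection gives a competitor in a stochastic control problem (Section 5).

The second estimate has an error proportional to the number of particles involved. That number is bounded by the Fisher information, so the two estimates combine into a homogeneous inequality.

The use of reflection coupling in stochastic control follows Conforti [C]. We also use coupling by change of measure [ATW], Bismut's integration by parts, and the Maurey–Pisier rotation.

## 2. Preliminaries

Throughout, $\varepsilon\le1$ and $L=K+1$. Constants $C,c>0$ depend only on $(d,K,m,R)$ and may change from line to line. Subscripts indicate further dependence. Write $\beta$ for the full drift of (1). Then $\langle v,\nabla\beta\,v\rangle\le L|v|^2$, so the Jacobian $J_t=\partial X_t/\partial x$ satisfies $\|J_tJ_s^{-1}\|\le e^{L(t-s)}$ for $s\le t$. Therefore
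$$|\nabla P_tf|\le e^{Lt}P_t|\nabla f|,\qquad \mathcal I(P_tf)\le e^{2Lt}P_t\mathcal I(f).\tag{3}$$

### Reduction to smooth coefficients

Let $b$ satisfy (A1). The map $A=K\,\mathrm{id}-b$ is continuous and monotone. Its Yosida approximation $A_h=A\circ(\mathrm{id}+hA)^{-1}$ is monotone and Lipschitz, and converges locally uniformly to $A$ as $h\to0$.

Write $z=y+hAy$ and $z'=y'+hAy'$, and put $r_1=|y-y'|$ and $r_2=h|Ay-Ay'|$. Then $r:=|z-z'|\le r_1+r_2$, and
$$\langle A_hz-A_hz',z-z'\rangle=\langle Ay-Ay',y-y'\rangle+r_2^2/h.$$
Suppose $r\ge2R$. If $r_1\ge R$, the right side is at least $r^2/((K+m)^{-1}+h)$. Otherwise it is at least $r^2/4h$. So for small $h$, the field $K\,\mathrm{id}-A_h$ satisfies (A1) with constants $(K,m/2,2R)$.

Mollification preserves (A1) and (A2). The solutions of the approximating equations converge pathwise, by Gronwall's lemma. Inequality (2) passes to the limit once it is written as a bound on the increments of $\sqrt{P_tf}$ along segments.

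We may therefore assume in Sections 2–6 that $b_i$ and $F$ are smooth, with bounded derivatives of all positive orders, and that $f\in C_b^\infty$. These bounds justify the differentiations below and never enter the constants.

### Standard facts

Let $B$ be a Brownian motion in some filtration, and let $u$ be progressively measurable.

**(G1)** The law of $B+\int_0^\cdot u\,dt$ has relative entropy at most $\frac12\mathbb E\int|u|^2dt$ with respect to Wiener measure (Föllmer; see [L]).

**(G2)** Under Novikov's condition, $B+\int_0^\cdot u\,dt$ is a Brownian motion under $D\cdot\mathbb P$, where $D=\exp(-\int u\cdot dB-\frac12\int|u|^2dt)$. By Cauchy–Schwarz, for real $r$,
$$\mathbb ED^r\le\Big(\mathbb E\exp\Big((2r^2-r)\int|u|^2dt\Big)\Big)^{1/2}.$$

**(G3)** Let $G$ be a bounded $C^1$ functional of $B$ whose derivative in the direction $\int_0^\cdot k\,dt$ is $\int p_t\cdot k_t\,dt$, with $p$ bounded. For bounded adapted $k$, we have $\mathbb E\int p\cdot k\,dt=\mathbb E[G\int k\cdot dB]$. For $1\le q\le2$, the Gaussian Poincaré inequality of Maurey and Pisier [Pi] gives
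$$\|G-\mathbb EG\|_q\le\frac\pi2\Big\|\Big(\int|p_t|^2dt\Big)^{1/2}\Big\|_q.$$

### Estimates for one particle

**Lemma 3.** Let $b$ satisfy (A1), let $\xi,\xi'$ be continuous adapted processes in $\mathbb R^d$, and put $\Delta=\xi-\xi'$.

1. If $\dot\Delta=b(\xi)-b(\xi')$, then $|\Delta_t|\le R+e^{-mt}|\Delta_0|$.
2. If $d\Delta=(b(\xi)-b(\xi'))dt+dB$ and $\Delta_0=0$, then $\sup_t\mathbb Ee^{c|\Delta_t|^2}\le C$.
3. Suppose that $d\xi=(b(\xi)+h)dt+dB$ and $d\xi'=(b(\xi')+h)dt+dB'$, with the same adapted force $h$. Use reflection coupling: $dB'=(\mathrm{Id}-2\Delta\Delta^{\mathsf T}/|\Delta|^2)dB$ until the paths meet, and $dB'=dB$ afterwards. Then
$$\mathbb E|\Delta_t|^2\le Ce^{-ct}(1+\mathbb E|\Delta_0|^2).$$

*Proof.* Part 1 is immediate from (A1).

For part 2, use $\langle\Delta,b(\xi)-b(\xi')\rangle\le C-m|\Delta|^2$. The drift of $V=e^{m|\Delta|^2/2}$ is then at most $V(C-m^2|\Delta|^2/2)\le C'-V$.

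For part 3, put $A=(K+m)R$. Before the meeting time, $r=|\Delta|$ has drift at most $A-mr$ and quadratic variation $4\,dt$. The increasing function $V(r)=r^2+\Gamma(1-e^{-Ar})$ satisfies
$$2V''+(A-mr)V'\le4+2Ar-2mr^2-\Gamma A^2e^{-Ar}.$$
For a large constant $\Gamma$, this is at most $-mr^2-1\le-cV$. After the meeting time, $V(r_t)=0$. So $e^{ct}V(r_t)$ is a nonnegative local supermartingale, and $r^2\le V(r)\le r^2+\Gamma$ gives the claim. ∎

## 3. A covariance estimate on path space

Let $\mathcal C=C([0,\tau];\mathbb R^d)$. Fix $b$ satisfying (A1), a point $z$, and a deterministic continuous force $h$. Let $\tilde P$ be the law on $\mathcal C$ of the solution of
$$d\xi=(b(\xi)+h_t)\,dt+dB,\qquad\xi_0=z.\tag{4}$$

**Proposition 4.** There is $\tau_0=\tau_0(d,K,m,R)\ge2$ such that the following holds for $\tau\ge\tau_0$. Let $\Psi:\mathcal C\to\mathbb R$ be bounded and $C^1$. Suppose that, for measurable $a,\rho\ge0$,
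$$|\Psi'(\xi)w|\le a(\xi)|w_\tau|+\rho(\xi)\|w\|_{L^2(0,\tau)}\qquad(\xi,w\in\mathcal C).$$
Let $M\in L^9(\tilde P)$ depend only on $\xi|_{[0,1]}$. Then, with norms taken under $\tilde P$ and uniformly in $z$ and $h$,
$$|\operatorname{Cov}_{\tilde P}(\Psi,M)|\le\|M\|_9\big(Ce^{-c\tau}\|a\|_{3/2}+C_\tau\|\rho\|_{3/2}\big).$$

*Proof.* Write $\tau=\sigma+\ell+1$ with $\sigma\ge1$. The constant $\ell$ is chosen in Step 2, and $\tau_0=\ell+2$.

**Step 1: a curve of paths.** On $[0,\sigma]$, let $B,B'$ drive two solutions of (4). Take them independent on $[0,1]$ and reflection coupled on $[1,\sigma]$. By Lévy's theorem, $B'$ is a Brownian motion in the joint filtration, so it is independent of $B|_{[0,1]}$.

Let $B''$ and $W$ be further independent Brownian motions. On $[0,\sigma]$ put
$$B^\theta=\begin{cases}\cos\theta\,B+\sin\theta\,B'',&0\le\theta\le\pi/2,\\-\cos\theta\,B'+\sin\theta\,B'',&\pi/2\le\theta\le\pi.\end{cases}$$
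Continue every $B^\theta$ on $[\sigma,\tau]$ with the increments of $W$. Each $B^\theta$ is a Brownian motion in the joint filtration. So is $\partial_\theta B^\theta$ on $[0,\sigma]$, for $\theta\ne\pi/2$.

On $[0,\tau-1]$, let $\xi^\theta$ solve (4) with noise $B^\theta$. On $[\sigma,\tau]$, let $\zeta^\theta$ solve the same equation with noise $W$, started from
$$\zeta^\theta_\sigma=(1-\theta/\pi)\,\xi^0_\sigma+(\theta/\pi)\,\xi^\pi_\sigma.$$
On $[\tau-1,\tau]$, steer $\xi^\theta$ towards $\zeta^\theta$ by adding to (4) the drift
$$u^\theta_t=-(K+1/s_t)(\xi^\theta_t-\zeta^\theta_t),\qquad s_t=\tau-t+\delta.$$
The number $\delta\in(0,1]$ is chosen in Step 3.

The curve $\theta\mapsto\xi^\theta\in\mathcal C$ is continuous and piecewise $C^1$. For $\theta\in\{0,\pi\}$ we have $\xi^\theta=\zeta^\theta$ on $[\sigma,\tau]$, and hence $u^\theta=0$. Thus $\xi^0$ and $\xi^\pi$ have law $\tilde P$, and $\xi^\pi$ is independent of $M(\xi^0)$. With $w^\theta=\partial_\theta\xi^\theta$,
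$$\operatorname{Cov}_{\tilde P}(\Psi,M)=\mathbb E\big[M(\xi^0)(\Psi(\xi^0)-\Psi(\xi^\pi))\big]=-\mathbb E\int_0^\pi M(\xi^0)\,\Psi'(\xi^\theta)w^\theta\,d\theta.\tag{5}$$

**Step 2: the cost of steering.** Let $y_t=|\xi^\theta_t-\zeta^\theta_t|$. On $[\tau-1,\tau]$ we have $\dot y\le-y/s_t$, so $y_t\le s_ty_{\tau-1}/(1+\delta)$. Together with Lemma 3(1), this gives
$$|u^\theta_t|\le(K+1)y_{\tau-1}\le(K+1)(R+e^{-m\ell}y_\sigma).$$

Compare each of $\xi^\theta,\xi^0,\xi^\pi$ with the noiseless solution of (4). Lemma 3(2) gives $\mathbb Ee^{cy_\sigma^2}\le C$, uniformly in $\sigma$ and $\theta$. We can therefore fix $\ell=\ell(d,K,m,R)$ so that $\mathbb E\exp(78\int|u^\theta|^2dt)\le C$.

By (G2), there is a density $D_\theta$ under which $\xi^\theta$ has law $\tilde P$, and
$$\mathbb ED_\theta^{-6}\le C\quad\text{uniformly in }\tau,\theta,\delta.\tag{6}$$

**Step 3: the velocity of the curve.** On $[0,\sigma]$,
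$$dw^\theta=\nabla b(\xi^\theta)w^\theta dt+d(\partial_\theta B^\theta),\qquad w^\theta_0=0.$$
On $[\sigma,\tau-1]$ the same equation holds without noise. Since $\langle w,\nabla b\,w\rangle\le K|w|^2$, Itô's formula gives $\|w^\theta_t\|_9\le C_\tau$ for $t\le\tau-1$. This bound does not involve $\delta$.

Put $U=\sup_{t\in[\sigma,\tau]}|\partial_\theta\zeta^\theta_t|$. Then $U\le e^{K(\ell+1)}|\xi^0_\sigma-\xi^\pi_\sigma|$. Parts 3 and 2 of Lemma 3 give $\|U\|_2\le Ce^{-c\tau}$ and $\|U\|_{18}\le C$. By interpolation, $\|U\|_9\le Ce^{-c\tau}$.

On $[\tau-1,\tau]$,
$$\frac d{dt}|w^\theta_t|\le-\frac{|w^\theta_t|}{s_t}+\Big(K+\frac1{s_t}\Big)U\le-\frac{|w^\theta_t|-(2K+1)U}{s_t}.$$
Hence $|w^\theta_t|\le s_t|w^\theta_{\tau-1}|+(2K+1)U$. Since $s_\tau=\delta$, choosing $\delta$ small in terms of $\tau$ yields
$$\|w^\theta_\tau\|_9\le Ce^{-c\tau},\qquad\big\|\,\|w^\theta\|_{L^2(0,\tau)}\big\|_9\le C_\tau.\tag{7}$$

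**Step 4: conclusion.** For $\varphi\in\{a,\rho\}$ we have $\|\varphi(\xi^\theta)D_\theta^{2/3}\|_{3/2}=\|\varphi\|_{L^{3/2}(\tilde P)}$. Hölder's inequality therefore gives, for any random variable $Z\ge0$,
$$\mathbb E\big[|M(\xi^0)|\,\varphi(\xi^\theta)\,Z\big]\le\|M\|_9\,\|\varphi\|_{L^{3/2}(\tilde P)}\,\|D_\theta^{-2/3}\|_9\,\|Z\|_9.$$
Insert this in (5), and use (6) and (7). ∎

## 4. Particles on which the function depends weakly

**Proposition 5.** There are $\tau\ge2$, $\varepsilon_1>0$ and $C_1$, depending only on $(d,K,m,R)$, with the following property. If $\varepsilon\le\varepsilon_1$, $g\in C_b^\infty(\mathbb R^n)$ and $P_\tau(g^2)(x)=1$, then there are $s_1,\dots,s_N\ge0$ such that
$$\sum_is_i^2\le2P_\tau|\nabla g|^2(x),\qquad|\nabla_iP_\tau(g^2)(x)|\le\tfrac14s_i+C_1s_i^2.$$

*Proof.* Let $\tau\ge\tau_0$, to be fixed at the end. We assume throughout that $\varepsilon$ is small in terms of $\tau$.

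**Step 1: the adjoint equation.** Along any continuous path $X$ in $\mathbb R^n$, define
$$\dot p_t=-\nabla\beta(X_t)^{\mathsf T}p_t,\qquad p_\tau=\nabla g(X_\tau),\qquad r_t=\nabla F(X_t)^{\mathsf T}p_t,$$
$$a_i=|\nabla_ig(X_\tau)|,\qquad\rho_i^2=\int_0^\tau\big(|r^i_t|^2+\varepsilon^2|p^i_t|^2\big)dt.$$
We have $|p_t|\le e^{L\tau}|p_\tau|$, $|r_t|\le\varepsilon|p_t|$ and $\dot p^i=-\nabla b_i^{\mathsf T}p^i-r^i$. Hence, pathwise,
$$\sum_i\rho_i^2\le C_\tau\varepsilon^2|\nabla g(X_\tau)|^2,\qquad\sup_t|p^i_t|\le C_\tau(a_i+\rho_i).\tag{8}$$

When $X$ solves (1), put $G=g(X_\tau)$. Its derivative when $x_i$ moves in the direction $v$ and $B^i$ moves in the direction $\int_0^\cdot k\,dt$ is
$$p_0^i\cdot v+\int_0^\tau p^i_t\cdot k_t\,dt.\tag{9}$$

Fix $i$ and condition on $(B^j)_{j\ne i}$. Write $\mathbb E^i$ for expectation over $B^i$. In Steps 1–4, norms of random variables refer to $\mathbb E^i$. Put $\bar a=\|a_i\|_2$ and $\bar\rho=\|\rho_i\|_2$. By (G3) and (8),
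$$\varsigma:=\|G-\mathbb E^iG\|_2\le C_\tau(\bar a+\bar\rho).\tag{10}$$

**Step 2: $G$ as a functional of one path.** For $\xi\in\mathcal C$, let $X(\xi)$ have $i$-th component $\xi$, while its other components solve their equations in (1) with the frozen noises and initial values. Put $\Psi(\xi)=g(X_\tau(\xi))$.

The derivative $\mathbf w=X'(\xi)w$ satisfies $\mathbf w^i=w$ and
$$\dot{\mathbf w}^j=\nabla b_j\,\mathbf w^j+(\nabla F\,\mathbf w)^j,\qquad\mathbf w^j_0=0\qquad(j\ne i).$$
By Gronwall's lemma, $|\mathbf w_t|\le|w_t|+C_\tau\int_0^t|w_s|ds$. Since $p\cdot\nabla F\,\mathbf w=r\cdot\mathbf w$, we also have
$$\frac d{dt}\sum_{j\ne i}p^j\cdot\mathbf w^j=r^i\cdot w-p^i\cdot(\nabla F\,\mathbf w)^i.$$
Now $\Psi'(\xi)w=p_\tau\cdot\mathbf w_\tau$, so
$$|\Psi'(\xi)w|\le a_i|w_\tau|+C_\tau\rho_i\|w\|_{L^2(0,\tau)},\tag{11}$$
where $a_i$ and $\rho_i$ are evaluated along $X(\xi)$.

**Step 3: removing the feedback.** Let $\bar X$ solve (1) with $B^i$ replaced by $0$. Under our conditioning, $h_t=F_i(\bar X_t)$ is deterministic. Put $\Delta=X-\bar X$ and $u_t=F_i(X_t)-h_t$, so that $|u_t|\le\varepsilon|\Delta_t|$.

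Only the $i$-th block of $\Delta$ carries noise. Thus $|\Delta|^2$ has drift at most $2L|\Delta|^2+d$ and martingale part $2\int\Delta^i\cdot dB^i$. With $\gamma_t=\frac12e^{-(2L+1)t}$, Itô's formula gives $\mathbb E^ie^{\gamma_t|\Delta_t|^2}\le e^d$. By Jensen's inequality, whenever $28\tau\varepsilon^2\le\gamma_\tau$,
$$\mathbb E^i\exp\Big(28\int_0^\tau|u|^2dt\Big)\le e^{C_\tau\varepsilon^2}.$$

By (G2), there is a density $D$ under which $X^i$ has the law $\tilde P$ of (4), with $b=b_i$ and $z=x_i$. It satisfies
$$\|D\|_4\le2,\qquad\|D-1\|_2\le C_\tau\varepsilon\le1,\qquad\|D-1\|_3\le C_\tau\varepsilon^{1/3},\tag{12}$$
where the last bound follows by interpolation. Hölder's inequality gives $\|a_i\|_{L^{3/2}(\tilde P)}\le2\bar a$ and $\|\rho_i\|_{L^{3/2}(\tilde P)}\le2\bar\rho$.

**Step 4: the linear estimate.** For a unit vector $v\in\mathbb R^d$, let $\dot Z_t=\nabla b_i(X^i_t)Z_t$ with $Z_0=v$, and put $w_t=(1-t)_+Z_t$. This variation of $X^i$ is produced by moving $x_i$ in the direction $v$ and $B^i$ in the direction $\int_0^\cdot k\,dt$, where
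$$k_t=-\mathbf 1_{t\le1}Z_t-(\nabla F(X_t)\mathbf w_t)^i.$$
The process $k$ is bounded and adapted. By (9) and (G3),
$$v\cdot\mathbb E^ip^i_0=\mathbb E^i[\Psi'(X^i)w]+\mathbb E^i[GM]+\mathbb E^i[GM'],$$
where
$$M=\int_0^1Z_t\cdot dB^i_t,\qquad M'=\int_0^\tau(\nabla F\,\mathbf w)^i\cdot dB^i.$$

Since $w_\tau=0$, the first term is bounded by $C_\tau\bar\rho$, by (11). The third is bounded by $\varsigma\|M'\|_2\le C_\tau\varepsilon\varsigma$.

For the second term, note that $M$ is centred, depends only on $X^i|_{[0,1]}$, and satisfies $\|M\|_{18}\le C$. Hence $\|M\|_{L^9(\tilde P)}\le C$. Put $\tilde G=\mathbb E^i[DG]$. By (12), $\|G-\tilde G\|_2\le2\varsigma$, and
$$\mathbb E^i[GM]=\operatorname{Cov}_{\tilde P}(\Psi,M)+\mathbb E^i\big[(G-\tilde G)M(1-D)\big].$$
The last term is bounded by $2\varsigma\|M\|_6\|D-1\|_3$. The covariance is bounded by Proposition 4 and (11). Using (10), we obtain
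$$|\mathbb E^ip^i_0|\le\eta\,\bar a+C_\tau\bar\rho,\qquad\eta=Ce^{-c\tau}+C_\tau\varepsilon^{1/3}.\tag{13}$$

**Step 5: squaring and summing.** We have
$$\nabla_{x_i}\mathbb E^iG^2=2(\mathbb E^iG)\,\mathbb E^ip_0^i+2\,\mathbb E^i\big[(G-\mathbb E^iG)p_0^i\big].$$
By (8), (10) and (13), its norm is at most
$$2|\mathbb E^iG|(\eta\bar a+C_\tau\bar\rho)+C_\tau(\bar a^2+\bar\rho^2).$$

Now average over the other noises, using Cauchy–Schwarz and $\mathbb E(\mathbb E^iG)^2\le\mathbb EG^2=1$. With $s_i^2=\mathbb Ea_i^2+\varepsilon^{-1}\mathbb E\rho_i^2$, this gives
$$|\nabla_iP_\tau(g^2)(x)|\le(2\eta+C_\tau\sqrt\varepsilon)s_i+C_\tau s_i^2.$$
All the $a_i$ and $\rho_i$ are now evaluated along the same solution of (1). So (8) gives $\sum_is_i^2\le(1+C_\tau\varepsilon)P_\tau|\nabla g|^2(x)$. Choose $\tau$ large, and then $\varepsilon_1$ small. ∎

## 5. The remaining particles

Fix $T\ge2$, $x\in\mathbb R^n$, and $f\in C_b^\infty$ with $\inf f>0$ and $P_Tf(x)=1$. Put
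$$\mathbb Q=f(X_T)\cdot\mathbb P,\qquad Y_t=\nabla\log P_{T-t}f(X_t),\qquad I(t)=\mathbb E_{\mathbb Q}|Y_t|^2=P_t\mathcal I(P_{T-t}f)(x).$$
By Girsanov's theorem, $dX=(\beta(X)+Y)dt+dW$ for a $\mathbb Q$-Brownian motion $W$. Write $\|\cdot\|$ for the norm of $L^2(\mathbb Q\otimes dt)$ on $[0,T]$, and $H$ for relative entropy. Itô's formula for $\log P_{T-t}f(X_t)$ gives
$$H\big(\mathrm{Law}_{\mathbb Q}(X_T)\,\big|\,P_T(x,\cdot)\big)=\operatorname{Ent}_{P_T(x,\cdot)}f=\frac12\int_0^TI(t)\,dt=\frac12\|Y\|^2.\tag{14}$$

**Proposition 6.** If $\varepsilon\sqrt T\le1$, then for every $S\subset\{1,\dots,N\}$,
$$\sum_{i\in S}|Y_0^i|^2\le C\big(e^{-cT}+\varepsilon\sqrt T\big)\Big(|S|+\int_0^TI(t)\,dt\Big).$$

*Proof.* We work under $\mathbb Q$. We build a process $\hat X$ that ends at $X_T$ but omits the controls $Y^i$, $i\in S$, during $[0,1]$.

For $j\notin S$, set $\hat X^j=X^j$, $\hat W^j=W^j$ and $v^j=0$. For $i\in S$, start from $\hat X^i_0=x_i$ and solve
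$$d\hat X^i=\big(b_i(\hat X^i)+F_i(X)+\mathbf 1_{t>1}Y^i+v^i\big)dt+d\hat W^i.$$
The interaction is evaluated at $X$, so it cancels in $\Delta^i=X^i-\hat X^i$. Put $\alpha_i=\mathbb E_{\mathbb Q}\int_0^1|Y^i|^2dt$. We choose $v^i$ and $\hat W^i$ in three stages.

- On $[0,1]$, take $v^i=0$ and $d\hat W^i=dW^i$. Then $\mathbb E_{\mathbb Q}|\Delta^i_t|^2\le C\alpha_i$.
- On $[1,T-1]$, take $v^i=0$ and couple $\hat X^i$ to $X^i$ by reflection. Both feel the force $F_i(X)+Y^i$, so Lemma 3(3) gives $\mathbb E_{\mathbb Q}|\Delta^i_t|^2\le Ce^{-ct}(1+\alpha_i)$.
- On $[T-1,T]$, take $d\hat W^i=dW^i$. Set $v^i_t=(K+1)|\Delta^i_{T-1}|\,\Delta^i_t/|\Delta^i_t|$ until $\Delta^i$ vanishes, and $v^i=0$ afterwards. Then $|\Delta^i|$ decreases at speed at least $|\Delta^i_{T-1}|$ until it reaches $0$, where it stays.

Thus $\hat X_T=X_T$. Since $d\hat W$ is an adapted orthogonal transformation of $dW$, the process $\hat W$ is a Brownian motion in $\mathbb R^n$.

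Let $\hat Y$ be $Y$ with its components in $S$ set to zero on $[0,1]$. Then
$$d\hat X=(\beta(\hat X)+\hat Y+\chi)\,dt+d\hat W,\qquad\chi=v+F(X)-F(\hat X).$$
Put $\alpha=\sum_{i\in S}\alpha_i\le\|Y\|^2$. By (A2) and the bounds above,
$$\|\chi\|^2\le C(e^{-cT}+T\varepsilon^2)(|S|+\|Y\|^2).$$

The path $\hat X$ is the image of $\hat W+\int_0^\cdot(\hat Y+\chi)dt$ under the solution map of (1). Relative entropy decreases under measurable maps, so (G1), (14) and $\hat X_T=X_T$ give $\|Y\|\le\|\hat Y+\chi\|$. Therefore
$$\alpha=\|Y\|^2-\|\hat Y\|^2\le2\|Y\|\|\chi\|+\|\chi\|^2\le C(e^{-cT}+\varepsilon\sqrt T)(|S|+\|Y\|^2).\tag{15}$$

Finally, differentiating $P_Tf=P_tP_{T-t}f$ gives $Y_0=\mathbb E_{\mathbb Q}[J_t^{\mathsf T}Y_t]$. Let $J^0$ be the block-diagonal solution of $\dot J^0=\operatorname{diag}(\nabla b_i(X^i))J^0$ with $J^0_0=\mathrm{Id}$. For $t\le1$, the operator norms of $J^0_t$ and $J_t-J^0_t$ are at most $e^K$ and $C\varepsilon$ respectively. Hence
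$$\sum_{i\in S}|Y^i_0|^2\le C\,\mathbb E_{\mathbb Q}\sum_{i\in S}|Y^i_t|^2+C\varepsilon^2I(t).$$
Integrate over $t\in[0,1]$ and use (15). ∎

## 6. Proof of Theorem 1

Take $\tau,\varepsilon_1,C_1$ from Proposition 5, and use the notation of Section 5 with $T\ge\tau$. Apply Proposition 5 to $g=\sqrt{P_{T-\tau}f}$. Since $P_\tau|\nabla g|^2(x)=I(\tau)/4$, we get
$$\sum_is_i^2\le\tfrac12I(\tau),\qquad|Y^i_0|\le\tfrac14s_i+C_1s_i^2.$$
Let $S=\{i:C_1s_i>1/4\}$. Then
$$|S|\le8C_1^2I(\tau),\qquad\sum_{i\notin S}|Y^i_0|^2\le\tfrac14\sum_is_i^2\le\tfrac18I(\tau).$$
Applying Proposition 6 to $S$ gives
$$I(0)\le\tfrac18I(\tau)+C(e^{-cT}+\varepsilon\sqrt T)\Big(I(\tau)+\int_0^TI(s)\,ds\Big).$$

Fix $T$ large, and then $\varepsilon_0\le\min(\varepsilon_1,T^{-1/2})$ small, so that $C(e^{-cT}+\varepsilon_0\sqrt T)\le1/(8T)$. Since $\mathcal I$ is homogeneous of degree one, we can drop the normalisation of $f$. We obtain, pointwise on $\mathbb R^n$,
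$$\mathcal I(P_Tf)\le\frac14P_\tau\mathcal I(P_{T-\tau}f)+\frac1{4T}\int_0^TP_s\mathcal I(P_{T-s}f)\,ds.\tag{16}$$

Now fix $t$ and $x$, and put $u(s)=P_s\mathcal I(P_{t-s}f)(x)$ for $0\le s\le t$. Define $\lambda$ by $e^{\lambda T}=3/2$, and let $u^*=\sup_se^{\lambda(t-s)}u(s)$, which is finite by (3).

For $s\le t-T$, apply (16) to $P_{t-s-T}f$ and then apply $P_s$. This gives
$$u(s)\le\frac14u(s+\tau)+\frac1{4T}\int_s^{s+T}u,$$
and so $e^{\lambda(t-s)}u(s)\le\frac34u^*$. For $s\ge t-T$, (3) gives $e^{\lambda(t-s)}u(s)\le\Lambda u(t)$, with $\Lambda=\frac32e^{2LT}$. Hence $u^*\le\Lambda u(t)$, and the case $s=0$ is (2). ∎

## 7. Proof of Theorem 2

We first work with smooth coefficients.

**The local LSI.** By (14) and (2),
$$\operatorname{Ent}_{P_t(x,\cdot)}f=\frac12\int_0^tP_s\mathcal I(P_{t-s}f)(x)\,ds\le\frac\Lambda{2\lambda}P_t\mathcal I(f)(x).\tag{17}$$
Taking $f=1+\delta\varphi$ in (2) and (17), and letting $\delta\to0$, gives
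$$|\nabla P_t\varphi|^2\le\Lambda e^{-\lambda t}P_t|\nabla\varphi|^2,\qquad\operatorname{Var}_{P_t(x,\cdot)}\varphi\le C\,P_t|\nabla\varphi|^2(x).\tag{18}$$

**Part (a).** Let $p\ge2$, $q=p/(p-1)$ and $\varphi\in C_b^\infty$. Bismut's formula reads $v\cdot\nabla P_1\varphi(x)=\mathbb E[\varphi(X_1)\int_0^1J_sv\cdot dB_s]$. The stochastic integral is centred, with quadratic variation at most $e^{2L}|v|^2$. So for every constant $a$,
$$|\nabla P_1\varphi|\le C_p\,(P_1|\varphi-a|^q)^{1/q}.\tag{19}$$

Fix $x$ and $0\le s\le t-1$. By (18), and by (19) with $q=2$,
$$\operatorname{Var}\big(P_{t-s}\varphi(X_s)\big)\le Ce^{-\lambda(t-s)}P_{t-1}|\nabla P_1\varphi|^2(x)\le Ce^{-\lambda(t-s)}P_t(\varphi^2)(x).$$
Consider the operator $\varphi\mapsto P_{t-s}\varphi-P_t\varphi(x)$ from $L^r(P_t(x,\cdot))$ to $L^r(P_s(x,\cdot))$. It vanishes on constants. Its norm is at most $Ce^{-\lambda(t-s)/2}$ for $r=2$, and at most $2$ for $r=1$. By the Riesz–Thorin theorem, with $a=P_t\varphi(x)$,
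$$\|P_{t-s}\varphi(X_s)-a\|_q\le Ce^{-\lambda(t-s)/p}\|\varphi(X_t)-a\|_q.\tag{20}$$

Choose $t_p\ge1$ with $Ce^{-\lambda t_p/p}\le1/2$. For $t\ge t_p$, apply (G3) conditionally on $X_{t-t_p}$ to get
$$\|\varphi(X_t)-P_{t_p}\varphi(X_{t-t_p})\|_q\le C_p\|\nabla\varphi(X_t)\|_q.$$
Combining this with (20) for $s=t-t_p$ gives
$$\|\varphi(X_t)-a\|_q\le C_p\|\nabla\varphi(X_t)\|_q.\tag{21}$$
For $t\le t_p$, (21) follows directly from (G3).

For $t\ge2$, apply (19) to $P_{t-1}\varphi$, then (20) with $s=1$, then (21). For $t\le2$, use (3). In both cases
$$|\nabla P_t\varphi|\le C_pe^{-\lambda t/p}(P_t|\nabla\varphi|^q)^{1/q}.$$

For $t>0$ the kernel $P_t$ has a continuous density, so this bound extends to bounded Lipschitz $\varphi$ by mollification. Kuwada's duality [K, Theorem 2.2] says that, for such a kernel on $\mathbb R^n$, the bound $|\nabla P\varphi|\le A(P|\nabla\varphi|^q)^{1/q}$ is equivalent to $\mathcal W_p(\mu P,\nu P)\le A\,\mathcal W_p(\mu,\nu)$. This proves (a) for $p\ge2$. For $p<2$, use $\mathcal W_p\le\mathcal W_2$ for Dirac initial data, and integrate over a coupling of $\mu$ and $\nu$.

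**Removing the smoothness assumption.** Estimate (19) implies
$$\|P_1(y,\cdot)-P_1(z,\cdot)\|_{TV}\le C|y-z|.\tag{22}$$
Part (a), (17) and (22) are stable under weak convergence of the kernels. By the approximation in Section 2, they hold for the original coefficients.

**Part (b).** By (a) and Banach's fixed point theorem, there is an invariant measure $\mu_\infty$ such that $P_t(x,\cdot)\to\mu_\infty$ in $\mathcal W_2$ for every $x$. In particular it is unique. Letting $t\to\infty$ in (17) gives its LSI. The last assertion follows from (2), (17) and
$$\operatorname{Ent}_{\mu P_t}f=\int\operatorname{Ent}_{P_t(x,\cdot)}f\,d\mu(x)+\operatorname{Ent}_\mu(P_tf).$$

**Part (c).** We follow the transport approach of [PS1]. Suppose $\mu=P_t(x,\cdot)$ satisfies $\|\mu-\mu_\infty\|_{TV}\le1-\delta$. Let $\nu$ be the measure $\mu\wedge\mu_\infty$, normalised to have mass one. Its density is at most $1/\delta$ with respect to both $\mu$ and $\mu_\infty$.

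By the Otto–Villani theorem [OV, BGL], an absolutely continuous measure $\mu'$ with $\mathrm{LSI}(C)$ satisfies $\mathcal W_2(\nu,\mu')^2\le4C\,H(\nu|\mu')$. Applying this to $\mu$ and to $\mu_\infty$ gives $\mathcal W_2(\mu,\mu_\infty)\le C\sqrt{\log(1/\delta)}$. By (a) and (22),
$$\|P_{t+s+1}(x,\cdot)-\mu_\infty\|_{TV}\le Ce^{-\lambda s/2}\sqrt{\log(1/\delta)}.$$
The right side is at most $\delta$ for $s=C'\log(1/\delta)$, which proves (c). ∎
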